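# Readout errors delay charge sharpening but leave no plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how readout errors affect charge sharpening in U(1)-symmetric monitored circuits. A recent study reported that they leave a finite steady-state plateau in the charge fluctuations. We prove that there is no such plateau and trace it to a missing weight in the sampling of trajectories. For measurement rate $p$ and error rate $\eta$, the fluctuations are controlled by $\gamma=p(1-2\eta)^2$. In every symmetric circuit on $L$ qubits they decay exponentially, at a rate that for large $L$ is at least $\gamma/[2L(1-\gamma)]$. In Haar-random circuits they are never smaller than in the error-free circuit monitored at rate $\gamma$. Together these two ideas give the exact large-$L$ worst case as a function of one scaling variable, which scrambling circuits attain. We also prove that logarithmic-time sharpening survives a finite error rate, and we bound the displaced threshold from both sides.

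***Introduction.***—Local measurements compete with unitary scrambling and can drive phase transitions in quantum trajectories [1]. When the gates conserve a charge, the measurement record gradually reveals its value. Numerics and field theory indicate that this takes a time of order $L$ at low measurement rates and of order $\log L$ at high rates. The two regimes are separated by the charge-sharpening transition [2–4].

Real detectors misreport some outcomes. Mir, Ojanen and Moghaddam [5] concluded from simulations that such errors stop sharpening at a nonzero plateau. At high measurement rates its height is about $4\eta(1-\eta)$ times the initial variance. They proposed locating the ideal transition from a shallow minimum of the steady-state fluctuations.

Other work suggests a different picture. Sharpening has been seen numerically with symmetric noise [6] and with weak measurements [7]. Benoist, Greggio and Pellegrini [8] proved that finite-dimensional quantum trajectories select among statistically distinguishable sectors exponentially fast, even with imperfect detection. That general theorem leaves the rate for a many-body circuit to be determined. Existing estimates of this rate rely on independent outcomes [2], scrambling assumptions [9], or replica field theory [4].

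In this letter we prove quantitative bounds for the qubit circuit and the conditional state of Ref. [5], and show that they are asymptotically optimal. All proofs are in the End Matter.

***Charge sharpening.***—Consider a ring of $L\ge4$ qubits, with $L$ even and charge $Q=\sum_i n_i$, prepared in $|+\rangle^{\otimes L}$. A time step consists of a unitary layer followed by a measurement of each $n_i$, independently with probability $p$. We distinguish three classes of dynamics.

* A *symmetric circuit* has arbitrary layers commuting with $Q$, chosen independently of the measurements.
* The *Haar brickwork*, studied in Ref. [5], alternates between even and odd bonds. Its gates are independent and Haar distributed on $\mathrm U(1)\times\mathrm U(2)\times\mathrm U(1)$.
* In a *scrambling circuit*, each layer is an independent Haar unitary in every charge sector.

All operations commute with $Q$. We may therefore treat its value as a classical variable $q$ with prior $\omega_q=2^{-L}D_q$, where $D_q=\binom Lq$.

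***Readout errors.***—Each outcome is flipped in the record, independently, with probability $\eta<1/2$. The observer knows the gates, the measurement locations and the reported record $\tilde{\mathbf m}$. The conditional state is

$$
\rho_{\tilde{\mathbf m}}\propto\sum_{\mathbf m}P_{\tilde{\mathbf m}|\mathbf m}\,P_{\mathbf m}\,|\psi_{\mathbf m}\rangle\langle\psi_{\mathbf m}|,\tag{1}
$$

where $\mathbf m$ is the true record and $P_{\mathbf m}$ its Born probability.

Let $V(t)$ be the variance of $Q$ in this state, averaged over gates, locations and reports, and let $\mathcal F=4V/L$. Equivalently, $V$ is the smallest mean-square error with which the observer can estimate $q$. We write

$$
\lambda=1-2\eta,\qquad \gamma=p\lambda^2,\qquad \kappa=\frac{\gamma}{1-\gamma},
$$

and assume $0<\gamma<1$.

***Charge dynamics with a noisy record.***—Suppose the observer keeps only the number of reported ones minus the number of reported zeros in each layer. Given $q$, these counts are *exactly* independent and identically distributed, whatever the gates and however correlated the individual outcomes are. This turns the independent-sampling estimate of Ref. [2] into a bound.

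**Theorem 1 (no plateau).** *For every symmetric circuit and all $L$ and $t$,*

$$
\mathcal F(t)\le\frac1{1+\kappa t},\tag{2}
$$

$$
V(t)\le\frac12\sum_{d=1}^{L}d^2\Big(1+\frac{\kappa d^2}{L}\Big)^{-t/2}.\tag{3}
$$

*If zeros and ones are misread with different probabilities $\eta_0,\eta_1$, both bounds hold with $\kappa$ replaced by $p(1-\eta_0-\eta_1)^2$.*

The steady-state fluctuations thus vanish at every $p>0$. They have neither a plateau nor a dip near the transition.

The discrepancy with Ref. [5] is already large at the sizes and times studied there. For $L=12$, $p=0.8$, $\eta=0.05$ and $t=8L$, we have $\kappa\approx1.84$, and Eq. (3) gives $\mathcal F<2\times10^{-4}$. The proposed plateau is $4\eta(1-\eta)=0.19$.

The same parameter $\gamma$ also bounds the fluctuations from below.

**Theorem 2 (comparison).** *Consider the Haar brickwork or the scrambling circuit. If $\eta'\le\eta$ and $p'(1-2\eta')^2=p(1-2\eta)^2$, then for all $L$ and $t$,*

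$$
V(t;p,\eta)\ge V(t;p',\eta').
$$

*In particular,*

$$
V(t;p,\eta)\ge V(t;\gamma,0).\tag{4}
$$

*The same inequalities hold for the mean conditional variance of any fixed observable.*

The classical ingredient is the "less noisy" comparison of bit-flip and erasure channels [10]. It has recently been applied to quantum records [11], and Ref. [12] gives a related threshold bound for codes. In a circuit this comparison alone is insufficient, because a measurement whose outcome is erased still disturbs the state. We remove the disturbance by absorbing it into the Haar gates.

We can now state the exact law. Let $v_s(x)$ be the variance of the distribution on integers $d$ with weights $e^{-2s(d-x)^2}$, and define

$$
\Phi(s)=\sqrt{\frac{2s}{\pi}}\int_{-\infty}^{\infty}e^{-2sx^2}\,v_s(x)\,dx .\tag{5}
$$

This function satisfies $\Phi(s)\sim1/(4s)$ as $s\to0$ and $\ln\Phi(s)\sim-s/2$ as $s\to\infty$.

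**Theorem 3 (optimal law).** *Let $L\to\infty$, with $p$, $\eta$ and $t$ allowed to depend on $L$. Suppose that $\gamma$ stays bounded away from $1$ and that $s=(1+\kappa t)/L$ stays bounded. Then $V(t)\le[1+o(1)]\Phi(s)$, uniformly over all symmetric circuits. Moreover,*

$$
V(t)=[1+o(1)]\;\Phi\!\Big(\frac{1+\kappa t}{L}\Big)\tag{6}
$$

*for the scrambling circuit, and for the Haar brickwork when $\gamma L^{11}\to0$.*

In these circuits, readout errors asymptotically amount to the substitution $p\to p(1-2\eta)^2$. Equation (6) describes the whole crossover from the algebraic decay $\mathcal F\simeq1/(1+\kappa t)$ to exponential selection of a single sector.

It follows that the constant $\kappa$ in Eq. (2) and the large-$L$ rate $\kappa/2L$ in Eq. (3) are optimal for every $p$ and $\eta$. The rate $\gamma$ in Eq. (4) is optimal as well. We have not optimized the exponent $11$.

***Shift of the transition.***—Let $t_\#$ be the first time at which $V\le1/100$. Following Ref. [2], we call the Haar brickwork *sharp* if $t_\#=O(\log L)$. Let $p_\#(\eta)$ be the infimum of the sharp rates, with $p_\#=\infty$ if there are none.

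**Theorem 4 (sharp phase).** *If $\beta=1-p+2p\sqrt{\eta(1-\eta)}<1/2$, the Haar brickwork satisfies*

$$
V(t)\le\frac{L^3(2\beta)^t}{2(1-2\beta)}.\tag{7}
$$

The proof adapts the path counting of Ref. [13] to a minimum-cost flow decoder. Such decoders are also used in error correction [14]. The condition holds for every $p>1/2$ at sufficiently small $\eta$. At $\eta=5\%$ it holds for $p\ge0.89$.

By Theorem 2, $(1-2\eta)^2p_\#(\eta)$ is nondecreasing in $\eta$. Combined with Theorem 4, this gives

$$
\frac{p_\#(0)}{(1-2\eta)^2}\;\le\;p_\#(\eta)\;\le\;\frac1{2-4\sqrt{\eta(1-\eta)}},\tag{8}
$$

where the upper bound applies for $\eta<(2-\sqrt3)/4\approx0.067$.

Any nonzero threshold therefore moves strictly upward. If one accepts the numerical estimate $p_\#(0)\approx0.1$ [2,5], no measurement rate gives a sharp phase once $\eta$ exceeds about $0.34$.

***Origin of the apparent plateau.***—The End Matter of Ref. [5] samples Eq. (1) one measurement at a time. At the $j$th measurement it draws the true outcome $m$ with probability

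$$
\frac{P_{\tilde m_j|m}\,\pi_j(m)}{c_j},\qquad c_j=\sum_m P_{\tilde m_j|m}\,\pi_j(m),
$$

where $\pi_j$ is the Born distribution in the current pure state. The resulting states are averaged with equal weights.

Multiplying these probabilities shows that a history is drawn with probability

$$
P_{\tilde{\mathbf m}|\mathbf m}P_{\mathbf m}\big/W_{\mathbf m},\qquad W_{\mathbf m}=\prod_jc_j .\tag{9}
$$

The factor $W_{\mathbf m}$ depends on the history. To recover Eq. (1), each sample must be weighted by $W_{\mathbf m}$, as in sequential importance sampling [15]. Without this weight, later reports can never count against an earlier wrong guess.

The effect is explicit at $p=1$. Each sample acquires a definite charge in the first layer and keeps it, so the unweighted variance is constant for $t\ge1$. Suppose the first-layer Born distribution is uniform, as it is for $|+\rangle^{\otimes L}$ itself. Each sampled bit then differs from its report independently with probability $\eta$, and

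$$
\mathcal F_{\rm unweighted}(t)=4\eta(1-\eta)\qquad(t\ge1).
$$

This is the plateau formula of Ref. [5]. It is also the right side of Eq. (2) at $p=1$, frozen at $t=1$. Our diagnosis concerns the algorithm as printed; we have not examined the accompanying code. Theorem 1 does not depend on it.

***Discussion.***—The decomposition into quantum and classical fluctuations in Ref. [5] remains valid, but both parts decay to zero. Extracting the charge requires neither postselection nor knowledge of the gates, since a running count of the reports suffices. In the regimes of Eq. (6), this count is asymptotically as good as the full record together with all the gates.

Equation (4) also gives a one-sided form of error mitigation. The mean-square error of any charge estimator on the noisy record is an upper bound on the fluctuations of the ideal circuit at rate $\gamma$.

For weak measurements, Ref. [7] found that finite-size phase boundaries approximately follow curves of constant informational power. In our notation this is $p[1-h_2(\eta)]$, with $h_2$ the binary entropy. For readout errors in the regimes of Theorem 3, the exact parameter is instead $p(1-2\eta)^2$.

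We have not proved that $p_\#(0)>0$, or that $p_\#(\eta)\to p_\#(0)$ as $\eta\to0$. For the brickwork at fixed $\gamma$ and large $L$, our results are bounds rather than an exact law.

***Conclusions.***—A detector that is better than a coin toss sharpens the charge completely, in every symmetric circuit. Its errors cost time, and in the worst case this cost is given exactly by Eq. (6). In local Haar circuits the sharp phase survives with vanishing fluctuations, and its threshold obeys Eq. (8).

## End Matter

Below, $C$ and $c$ are positive constants independent of $L$, which may change from line to line.

***Proof of Theorem 1.***—Let $Y_\tau$ be the number of reported ones minus the number of reported zeros in layer $\tau$. Averaged over locations and errors, the POVM element of the event $Y_\tau=y$ is diagonal in the computational basis. Its entry at a configuration with spins $\sigma_i=2n_i-1$ is the probability that $L$ independent variables sum to $y$. The $i$th variable equals $0$, $\sigma_i$ or $-\sigma_i$ with probabilities $1-p$, $p(1-\eta)$ and $p\eta$.

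This entry depends on the configuration only through $q$, so the POVM element is a multiple of the identity in each sector. Given $q$, the law of $Y_\tau$ is therefore independent of the incoming state and hence of the past. The $Y_\tau$ are i.i.d., with mean and variance

$$
\mu_q=p\lambda(2q-L),\qquad \Sigma^2=Lp(1-\gamma).
$$

Both bounds are immediate at $t=0$. For $t\ge1$, the estimator

$$
\hat X=\frac L2+\frac1{2p\lambda t}\sum_{\tau=1}^tY_\tau\tag{10}
$$

has conditional mean $q$ and conditional variance $L/(4\kappa t)$. The prior variance is $L/4$. Hence $\frac L2+\frac{\kappa t}{1+\kappa t}(\hat X-\frac L2)$ has mean-square error $L/[4(1+\kappa t)]$, which proves Eq. (2).

For Eq. (3) we use the mean–variance bound of Ref. [16], whose proof is short. Let $u$ and $u'$ be the unit vectors with entries $\sqrt{P(Y_\tau=y|q)}$ and $\sqrt{P(Y_\tau=y|q')}$. Put $B=\langle u,u'\rangle$, and let $Y$ act as multiplication by $y$. Then

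$$
(\mu_q-\mu_{q'})B=\langle u,(Y-\mu_{q'})u'\rangle-\langle(Y-\mu_q)u,u'\rangle .
$$

The vector $(Y-\mu_q)u$ has norm $\Sigma$ and is orthogonal to $u$, and likewise for $u'$. Each term on the right is thus at most $\Sigma\sqrt{1-B^2}$ in modulus. This gives

$$
B^2\le\big[1+\kappa(q-q')^2/L\big]^{-1}.
$$

Write $\mathbf y=(Y_1,\dots,Y_t)$. Discarding all other data can only increase the error, so

$$
V\le\sum_{q<q'}(q-q')^2\sum_{\mathbf y}\frac{P(q,\mathbf y)P(q',\mathbf y)}{P(\mathbf y)}
\le\frac12\sum_{q<q'}(q-q')^2\sqrt{\omega_q\omega_{q'}}\,B^t .
$$

The second step uses $P(\mathbf y)\ge2\sqrt{P(q,\mathbf y)P(q',\mathbf y)}$. Since $\sum_q\sqrt{\omega_q\omega_{q+d}}\le1$, Eq. (3) follows.

For asymmetric errors, $\mu_q=2p(1-\eta_0-\eta_1)q+\text{const}$ and the variance of $Y_\tau$ is at most $pL$. The same two arguments apply. ∎

***Proof of Theorem 2.***—Fix the gates, the locations and an observable $A$. Let $a=\langle\psi_{\mathbf m}|A|\psi_{\mathbf m}\rangle$. The mean conditional variance is

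$$
\mathbb E\langle\psi_{\mathbf m}|A^2|\psi_{\mathbf m}\rangle-\mathbb E\big[\mathbb E(a\,|\,\text{reports})^2\big].\tag{11}
$$

Only the second term depends on the readout.

Set $\lambda'=1-2\eta'$ and $\theta=\lambda^2/\lambda'^2=p'/p$. Introduce a second detector, which with probability $\theta$ reports the outcome with error rate $\eta'$ and otherwise reports "erased". We exchange the detectors one measurement at a time.

Condition on all reports except the one being exchanged. Let $\sigma=\pm1$ be its true outcome, $r$ the conditional mean of $\sigma$, and $y$ its report. The function $\mathbb E(a|\sigma)$ is affine in $\sigma$, and $y$ depends on the other variables only through $\sigma$. It therefore suffices to compare the values of $\operatorname{Var}\mathbb E(\sigma|y)$.

Both values vanish if $|r|=1$. Otherwise we use that, for a binary report, this variance equals $\operatorname{Cov}(\sigma,y)^2/\operatorname{Var}y$. The original and the second detector then give, respectively,

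$$
\frac{\lambda^2(1-r^2)^2}{1-\lambda^2r^2}
\qquad\text{and}\qquad
\frac{\theta\lambda'^2(1-r^2)^2}{1-\lambda'^2r^2}.
$$

The numerators agree and $\lambda'\ge\lambda$, so the second value is at least the first. Exchanging all detectors cannot increase Eq. (11).

An erased measurement acts on the state as $\rho\mapsto\frac12(\rho+Z_i\rho Z_i)$. It is equivalent to applying $Z_i$ according to a hidden fair coin. Revealing these coins cannot increase the mean variance, because the variance is concave in $\rho$.

Each revealed $Z_i$ commutes with the measurements in its layer and can be absorbed into the preceding gate. By Haar invariance, the modified gates are independent and Haar distributed for every choice of locations, erasures and coins. The unerased measurements occur independently at rate $p\theta=p'$ and have error rate $\eta'$. This is the circuit with parameters $(p',\eta')$. ∎

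***Mixing within a sector.***—The lower bound in Theorem 3 needs a second-moment estimate. Convergence of charge-conserving circuits to designs is studied in Ref. [17]. We prove directly the version required here.

**Lemma.** *Let $\psi$ be a unit vector and $\Pi$ a projector in a charge sector of dimension $D$. If $U$ is Haar distributed in that sector, or is a product of at least $n=CL^8$ consecutive brickwork layers, then*

$$
\mathbb E\Big(\langle\psi|U^\dagger\Pi U|\psi\rangle-\frac{\operatorname{Tr}\Pi}{D}\Big)^2\le\frac{2\operatorname{Tr}\Pi}{D^2}.\tag{12}
$$

*Proof.* Let $A=\Pi-\operatorname{Tr}\Pi/D$. For Haar $U$, the left side equals $\operatorname{Tr}A^2/[D(D+1)]\le\operatorname{Tr}\Pi/D^2$.

For the brickwork, consider operators $X$ on the symmetric subspace of two copies of the sector, with the Hilbert–Schmidt norm. This subspace has an orthonormal basis of unordered pairs $\{x,y\}$ of configurations, with $x=y$ allowed. Let $T_e$ average conjugation by $u\otimes u$ over the gate $u$ on bond $e$. It is an orthogonal projector. Define

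$$
\mathcal E(X)=\sum_e\|(1-T_e)X\|^2 .
$$

We claim that $\|X\|^2\le CL^6\mathcal E(X)$ for traceless $X$.

*Off-diagonal part.* Conjugation by any gate on $e$ moves $X$ by at most $2\|(1-T_e)X\|$. A diagonal gate on arbitrary sites $i,j$ is a product of neighboring swaps and one neighboring diagonal gate, using each bond at most twice. It therefore moves $X$ by at most $4\sqrt{L\mathcal E(X)}$. The same bound holds for the Haar average $\Delta_{ij}$ over such diagonal gates.

The $\Delta_{ij}$ are commuting projectors. Their product $\Delta$ projects onto diagonal operators, because the numbers $x_i+y_i$ and $x_ix_j+y_iy_j$ determine $\{x,y\}$. Indeed, the first set fixes the sites where $x$ and $y$ differ and their common values elsewhere. The second fixes whether $x_i=x_j$ on the sites where they differ. Hence

$$
\|(1-\Delta)X\|^2\le\sum_{i<j}\|(1-\Delta_{ij})X\|^2\le8L^3\mathcal E(X).\tag{13}
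$$

*Diagonal part.* For a diagonal operator $f$,

$$
\|(1-T_e)f\|^2=\tfrac12\sum_{a,b}K_e(a,b)\,|f(a)-f(b)|^2,\qquad K_e(a,b)=\mathbb E|\langle b|u\otimes u|a\rangle|^2 .
$$

Let $x^e\ne x$ be $x$ with its two bits on $e$ exchanged, and take $a=\{x,y\}$, $b=\{x^e,y\}$. There are three cases.

* If $y$ has equal bits on $e$, then $K_e=1/2$.
* If $y$ has unequal bits on $e$ and differs from $x$ outside $e$, then $K_e=\int_0^1z(1-z)\,dz=1/6$.
* Otherwise $a$ and $b$ lie in an irreducible triplet, and $K_e=1/3$.

Thus $K_e\ge1/6$ in every case.

The exclusion process on the ring obeys the Poincaré inequality

$$
\sum_x|h(x)-\bar h|^2\le CL^2\sum_{x,e}|h(x^e)-h(x)|^2
$$

for every function $h$ with mean $\bar h$, uniformly in the particle number [18]. This inequality tensorizes to two independent copies. Apply it to $f$ as a function of ordered pairs. Each unordered pair occurs once or twice, so $\|f\|^2\le CL^2\mathcal E(f)$ for traceless diagonal $f$. Combining this with Eq. (13) and

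$$
\mathcal E(\Delta X)\le2\mathcal E(X)+2L\|(1-\Delta)X\|^2
$$

proves the claim.

*Iteration.* After an odd layer, $X$ is fixed by every odd $T_e$. Then $\mathcal E(X)\le L\|(1-T_{\rm even})X\|^2$, where $T_{\rm even}$ is the product of the even projectors. The same holds with the parities exchanged. Each layer after the first therefore multiplies $\|X\|^2$ by at most $1-cL^{-7}$.

After $CL^8$ layers, the traceless part of the averaged state $(U|\psi\rangle\langle\psi|U^\dagger)^{\otimes2}$ has norm at most $4^{-L}\le D^{-2}$. Since $\|A\otimes A\|\le\operatorname{Tr}\Pi$, the left side of Eq. (12) exceeds its Haar value by at most $\operatorname{Tr}\Pi/D^2$. ∎

***Proof of Theorem 3.***—By passing to subsequences, we may assume that $s\to0$ or $s\to s_0>0$. Note that $\gamma t=O(L)$.

*Properties of $\Phi$.* Let $g_s(x)$ be the mean of the integer distribution that defines $v_s(x)$. Both functions are continuous, $v_s$ has period one, and $g_s(x+1)=g_s(x)+1$. Let $\varphi_s$ be the centered Gaussian density of variance $1/(4s)$. Folding the line onto $[0,1]$ gives

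$$
\int\varphi_s\,g_s^2\,dx=\int_0^1\sum_d\varphi_s(x-d)\,[g_s(x)-d]^2\,dx=\Phi(s).\tag{14}
$$

As $s\to0$, Riemann sums give $4s\,v_s(x)\to1$ uniformly in $x$, so $\Phi\sim1/(4s)$. For large $s$, the region $|x-\frac12|\le1/s$ gives $\Phi\ge cs^{-1/2}e^{-s/2}$. The pairwise estimate used for Eq. (3) gives $\Phi\le\frac12\sum_{d\ge1}d^2e^{-sd^2/2}$. Hence $\ln\Phi\sim-s/2$.

*Upper bound.* If $s\to0$, Eq. (2) reads $V\le1/(4s)$, which suffices.

If $s\to s_0$, use the estimator $g_{s_0}(\hat X)$, whose error is $g_{s_0}(\hat X-q)$. Given $q$, the variable $\hat X-q$ is distributed as a sum of $Lt$ independent centered terms, each bounded by $1/(p\lambda t)\to0$. Its variance tends to $1/(4s_0)$. It thus converges in law to $\varphi_{s_0}$, together with its second moment, uniformly in $q$.

Since $g_{s_0}(x)-x$ is bounded and continuous, Eq. (14) shows that the mean-square error tends to $\Phi(s_0)$. The law of this estimator does not depend on the gates, so the bound is uniform over circuits.

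*Reduction to an urn.* By Theorem 2, it suffices to prove the lower bound for error-free measurements at rate $\gamma$. We compare this circuit with an *urn model*, in which every layer reads its measured sites from a fresh uniform configuration of charge $q$.

For the brickwork, let $G$ be the event that every layer containing a measurement is preceded by $n=CL^8$ layers without one. A union bound gives

$$
P(G^c)\le\gamma Ln(1+\gamma Lt)=O(\gamma L^{11})\to0 .
$$

For the scrambling circuit, let $G$ be the sure event.

Fix $q$ and locations in $G$, and consider a layer with $M\ge1$ measurements. The urn assigns probability $\operatorname{Tr}\Pi/D_q$ to each of the $2^M$ outcome projectors $\Pi$. Condition on everything up to the previous measured layer. By Eq. (12) and Cauchy–Schwarz, the joint law of the new gates and outcomes is within total variation $2^{M/2}D_q^{-1/2}$ of independent gates and urn outcomes.

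These errors add over layers. Moreover,

$$
\mathbb E[M2^{M/2}]\le\sqrt2\,\gamma L(1+\gamma)^{L/2},\qquad \mathbb E D_q^{-1}=(L+1)2^{-L}.
$$

The total error on $G$ is therefore at most

$$
\gamma Lt\sqrt{2(L+1)}\,\Big(\frac{1+\gamma}2\Big)^{L/2}\le Ce^{-cL}.
$$

The optimal estimator has squared error at most $L^2$, so

$$
V\ge\mathbb E[\mathbf 1_G\,V_{\rm urn}]-CL^2e^{-cL},\tag{15}
$$

where $V_{\rm urn}$ is the posterior variance in the urn model. The last term is negligible because $\Phi(s)$ is bounded below for bounded $s$.

*The urn posterior.* The numbers $N^+_\tau$ and $N^-_\tau$ of observed ones and zeros are sufficient statistics. Given $q$, they are independent, with laws $\mathrm{Bin}(q,\gamma)$ and $\mathrm{Bin}(L-q,\gamma)$. Let $\xi_\pm$ be their sums over $\tau$, standardized given $q$ (and zero if $t=0$). Put $\xi_0=(L-2q)/\sqrt L$ and $s_1=\kappa t/L$.

The binomial probabilities $b(N|k)$ satisfy

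$$
\frac{b(N_\tau^+|k-1)}{b(N_\tau^+|k)}=1+\varepsilon_\tau,\qquad \varepsilon_\tau=\frac{\gamma k-N_\tau^+}{k(1-\gamma)} .
$$

Fix $R$ and take $k=q+j$ with $|j|\le R/\sqrt s\le R\sqrt L$. The following estimates hold in probability, uniformly in $j$. Since $k=L/2+O_P(\sqrt L)$,

$$
\sum_\tau\varepsilon_\tau=2s_1j-\sqrt{2s_1}\,\xi_++o_P(\sqrt s),\qquad \sum_\tau\varepsilon_\tau^2=O_P(s).
$$

If $s\to0$, both $\sum_\tau\varepsilon_\tau^2$ and $s_1$ are $o_P(\sqrt s)$. If $s\to s_0$, then $j$ is bounded and $t\,\mathbb E(N_\tau^+-\gamma q)^4/L^4=O(1/L)$. Chebyshev's inequality and a union bound then give $\sum_\tau\varepsilon_\tau^2\to2s_0$ and $\max_\tau|\varepsilon_\tau|\to0$. In either case,

$$
-\sum_\tau\ln(1+\varepsilon_\tau)=\sqrt{2s_1}\,\xi_+-s_1(2j-1)+o_P(\sqrt s).
$$

Summing over $j$ gives the contributions to the log posterior ratio of $q+d$ to $q$, for $|d|\le R/\sqrt s$ and up to $o_P(1)$:

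* the ones contribute $\sqrt{2s_1}\,\xi_+d-s_1d^2$;
* the zeros contribute $-\sqrt{2s_1}\,\xi_-d-s_1d^2$, by the same calculation;
* the prior contributes $2\xi_0d/\sqrt L-2d^2/L$, by Stirling's formula.

Altogether,

$$
\ln\frac{P(q+d\,|\,\text{data})}{P(q\,|\,\text{data})}=2\sqrt s\,\xi d-2sd^2+o_P(1),\tag{16}
$$

where $2\sqrt s\,\xi=\sqrt{2s_1}(\xi_+-\xi_-)+2\xi_0/\sqrt L$. The variable $\xi$ has mean zero and unit variance. If $s\to s_0$, it converges to a standard Gaussian by the binomial central limit theorem.

The posterior is log-concave, because the prior is log-concave and $b(N|k)/b(N|k-1)=k(1-\gamma)/(k-N)$ is nonincreasing in $k>N$. Equation (16) with large $R$ therefore also gives exponential tails on the scale $1/\sqrt s$. It follows that

$$
V_{\rm urn}=[1+o_P(1)]\;v_s\!\Big(\frac{\xi}{2\sqrt s}\Big).
$$

If $s\to0$, then $4sV_{\rm urn}\to1$ in probability. If $s\to s_0$, then $V_{\rm urn}$ converges in law to a variable with mean $\Phi(s_0)$. Since $P(G)\to1$, Fatou's lemma and Eq. (15) give $\liminf V/\Phi(s)\ge1$ in both cases. ∎

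***Proof of Theorem 4.***—The bound is trivial at $t=0$, so let $t\ge1$. Call the qubit line $(i,\tau)$ leaving unitary layer $\tau$ a *leg*. A *history* assigns $0$ or $1$ to every leg and conserves charge at each gate of layers $2,\dots,t$. The decoder chooses a history $\hat h$ with the fewest disagreements with the reports and outputs its charge $\hat q$.

This decoder ignores the gates, so we may average over them. An averaged gate dephases its two qubits and exchanges them with probability $1/2$. The charge and the true outcomes can thus be generated from a history $h$ of the classical exclusion process [3], independent of the locations and the readout errors. Fix $h$.

Suppose $\hat q>q$. Orient each leg upward if $h=0$ and downward if $h=1$. On the legs where the two histories differ, $\hat h-h$ is a unit flow along this orientation. The flow is conserved at the gates and has positive flux from bottom to top. It therefore contains a directed bottom-to-top path of $k\ge t$ distinct legs. If $\hat q<q$, the same holds with all orientations reversed.

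Replacing $\hat h$ by $h$ along this path gives another history. By minimality of $\hat h$, at least half of the measured legs on the path were misread. For a fixed path and any $z\ge1$, Markov's inequality bounds the probability of this event by

$$
\big[1-p+p\eta z+p(1-\eta)/z\big]^k .
$$

The infimum over $z$ is $\beta^k$.

It remains to count paths. A gate carrying $\ell$ particles has $2-\ell$ empty legs above it and $\ell$ occupied legs below it. Exactly two of its four legs therefore point outward, in either orientation. Each bottom leg points upward in exactly one of the two orientations. There are thus at most $L2^{k-1}$ paths of length $k$, and

$$
P(\hat q\ne q)\le\sum_{k\ge t}L2^{k-1}\beta^k=\frac{L(2\beta)^t}{2(1-2\beta)}.
$$

Finally, $V\le L^2P(\hat q\ne q)$, which is Eq. (7). ∎
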